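# A short proof of the method of images for the Casimir system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dappiaggi, Nosari and Pinamonti showed that the method of images turns a large class of quasi-free states of the massless scalar field, including the vacuum and the thermal states, into states between two Dirichlet plates. We give a short proof. The Cesàro means of the image series are exact pull-backs of the Minkowski two-point function, so positivity, the commutation relations and the KMS condition pass to the limit. We also show that two of the original assertions fail in their literal generality, and we prove sharp replacements.

## 1. Introduction

**Known results.** Image sums for parallel plates go back at least to Brown and Maclay [3]. The main analytic result of Dappiaggi, Nosari and Pinamonti [1] is that such sums define algebraic states. It consists of statements 3.13–3.18 of the arXiv version and is restated in [2, Theorem 3.1]. It covers the vacuum, the thermal states and a class of states defined by Fourier conditions. It also gives the wave front set, the KMS property and the zero-temperature limit. This is the theorem proved here. We do not revisit the construction of the algebras or of the Wick polynomials.

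Dirichlet ground states can also be obtained by spectral calculus; see for example [4]. Contini and Strohmaier [5] construct Dirichlet Hadamard states on globally hyperbolic spacetimes with timelike boundary, using the b-calculus and a deformation argument. Costeri, Dappiaggi and Juárez-Aubry [6] treat Robin conditions, using the Melrose–Sjöstrand propagation theorem. These results construct particular states and do not concern the image series of a given Minkowski state. For that problem, the proof in [1] is the only one I know.

**What is new.** For one plate, [1] simply pulls back the Minkowski state. For two plates it finds no pull-back and changes method. We observe that a pull-back exists asymptotically, by identity (4) below. This simplifies the proof as follows.

| Step | In [1] | Here |
|---|---|---|
| The vacuum sum is a distribution | Closed-form summation, analytic continuation, a boundary-value theorem | The terms are $O(n^{-2})$ |
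| Thermal states are admissible | An infrared estimate of the Bose integral | The same bound |
| Positivity | Poisson summation, multiplication of a spectral density by a Dirac comb, an infrared bound | Identity (4) |
| KMS condition | A formal computation at imaginary time | Identity (4) and Cauchy–Schwarz |

The Fourier transform is needed only for the hypotheses that are stated in terms of it. The result is also stronger: every Cesàro summable image series of an invariant state defines a state. No lemma of [1] is used.

Two assertions of [1] are false as literally stated, as Section 4 shows.

- The proof of Proposition 3.15 uses a polynomial bound that does not follow from its hypotheses. Without that bound the defining series can diverge. We prove the proposition with the bound, and also whenever the series converges.
- Proposition 3.17, like [2, Theorem 3.1], says that every image state is Hadamard. This holds for the vacuum and the thermal states, but not in general. We give a necessary and sufficient condition and an easily checked sufficient one.

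The averaging device is the one in the classical proof of Herglotz's theorem [7, Chapter I]. The symmetry argument in Step 3 is Radzikowski's [9]. The counterexamples are in the spirit of Katznelson's counterexample to Poisson summation [8].

## 2. Statement

Write $x=(\underline x,z)$ with $\underline x=(t,x_\perp)\in\mathbb R^3$. Let $Z=\mathbb R^3\times(0,d)$ and $\mathcal D=C_c^\infty$. On functions put

$$Rf(\underline x,z)=f(\underline x,-z),\qquad \tau_sf(\underline x,z)=f(\underline x,z-s),\qquad T=\tau_{2d},\qquad A=1-R .$$

A bidistribution $K$ on $\mathbb R^4$ is *invariant* if $K(Rf,Rg)=K(\tau_sf,\tau_sg)=K(f,g)$ for all $s$. Its kernel is then $K(\underline x,\underline x',s)$ with $s=z-z'$, and is even in $s$. Its *image series* is

$$\sum_{n\in\mathbb Z}K_n,\qquad K_n(f,g)=K(f,T^nAg),\qquad f,g\in\mathcal D(Z).$$

This is $K(f,Ng)$ in the notation of [1]. We call the series *summable* if its Cesàro means $\sum_{|n|<M}(1-|n|/M)K_n$ converge in $\mathcal D'(Z\times Z)$. A convergent series is summable, with the same sum.

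**States.** Let $E$ be the causal propagator of $\Box$. By its causal support, its image series $E_Z$ is a locally finite sum. The Casimir algebra, called $\mathcal A^C_{ext}(Z)$ in [1], is generated by a hermitian field $\phi(f)$, $f\in\mathcal D(Z)$, with $[\phi(f),\phi(g)]=iE_Z(f,g)$. A *two-point function on $Z$* is an $\omega\in\mathcal D'(Z\times Z)$ with

$$\omega(\bar f,f)\ge0,\qquad \omega(f,g)-\omega(g,f)=iE_Z(f,g).\tag{1}$$

Every such $\omega$ defines a quasi-free state by Wick's rule; this is standard, see [10]. Two-point functions on $\mathbb R^4$ are defined in the same way using $E$.

Let $g_\sigma$ be the translate of $g$ by time $\sigma$. A time-invariant two-point function $\omega$ is *$\beta$-KMS* if, for all $f,g$, there is a bounded continuous function $\Psi$ on $\{0\le\operatorname{Im}\sigma\le\beta\}$, holomorphic inside, with

$$\Psi(\sigma)=\omega(f,g_\sigma),\qquad \Psi(\sigma+i\beta)=\omega(g_\sigma,f)\qquad(\sigma\in\mathbb R).$$

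For $\beta=\infty$ the second equation is dropped, and $\omega$ is a *ground state*. Wick's rule extends these conditions to the whole algebra.

**Singularities.** Let $\mathcal C$ be the set of $(x,k;x',-k)$ with $k\ne0$ future-directed and null and $x-x'\in\mathbb Rk^\sharp$. A two-point function is *Hadamard* on a region if its wave front set there is $\mathcal C$. Define $\mathcal C_Z$ in the same way over $Z\times Z$, using null geodesics that reflect at the plates, with the covector reflected as well. A *globally hyperbolic region* means an open set $O\subset Z$ that is causally convex in $\mathbb R^4$. This is the sense needed in [1], where reflected rays must not re-enter $O$.

**Minkowski input.** Like [1], we use the textbook properties of the Minkowski thermal and vacuum two-point functions $\Lambda^\beta$, $0<\beta\le\infty$. They are invariant, Hadamard and $\beta$-KMS, and $\Lambda^\beta\to\Lambda^\infty$ in $\mathcal D'$ as $\beta\to\infty$. At spatial distance $r$ and time difference $\sigma$, with $r>|\sigma|$,

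$$\Lambda^\beta=\frac{h_\beta(r+\sigma)+h_\beta(r-\sigma)}{8\pi^2r},\qquad h_\beta(y)=\frac\pi\beta\coth\frac{\pi y}\beta,\qquad h_\infty(y)=\frac1y .\tag{2}$$

**Hypotheses.** Let $\Lambda$ be an invariant Hadamard two-point function on $\mathbb R^4$. Then $W=\Lambda-\Lambda^\infty$ is symmetric, and it is smooth [9]. Consider three conditions.

- **(L)** $\int|\partial_sW|\,ds$ is locally bounded in $(\underline x,\underline x')$.
- **(H)** $\int|\partial^\alpha\partial_sW|\,ds$ is locally bounded for every derivative $\partial^\alpha$ in $(\underline x,\underline x',s)$.
- **(F)** For all $a,b\in\mathcal D(\mathbb R^3)$, the function $w(s)=\iint W(\underline x,\underline x',s)a(\underline x)b(\underline x')$ is tempered. Its transform $\hat w(\xi)=\int w(s)e^{-is\xi}ds$ is continuous and polynomially bounded on a neighbourhood of $[\pi/d,\infty)$. Moreover $\xi\hat w(\xi)$ is continuous near $0$ and vanishes at $0$.

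Condition (L) is weaker than the hypothesis of [1, Lemma 3.16]. Condition (F) is the hypothesis of [1, Proposition 3.15] in the form used in its proof; Section 4 treats the literal form. Under (F), [1] defines the image of $W$ on *products* $a\otimes u$ and $b\otimes v$, with $u,v\in\mathcal D(0,d)$. In our normalization the definition is

$$W_Z(a\otimes u,b\otimes v)=\frac2d\sum_{j\ge1}\hat w(\xi_j)\tilde u(\xi_j)\tilde v(\xi_j),\qquad \xi_j=\frac{j\pi}d,\quad \tilde u(\xi)=\int u(z)\sin(\xi z)\,dz.\tag{3}$$

**Theorem.** Write $\omega$ and $\omega^\beta$ for the sums of the image series of $\Lambda$ and $\Lambda^\beta$.

**(a)** If the image series of $\Lambda$ is summable, then $\omega$ is a two-point function on $Z$. If $\Lambda$ is a bisolution, a $\beta$-KMS state or a ground state, then so is $\omega$.

**(b)** Under (L), the series converges and (F) holds. Under (F), the series is summable and $\omega=\omega^\infty+W_Z$.

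**(c)** Under (H), $WF(\omega)=\mathcal C_Z$, and $\omega$ is Hadamard on every globally hyperbolic region. In general, for open $U\subset Z$, we have $WF(\omega)=\mathcal C_Z$ over $U\times U$ if and only if $\omega-\omega^\infty$ is smooth there.

**(d)** Every $\Lambda^\beta$ satisfies (H), and hence (L) and (F). Thus $\omega^\beta$ is a Hadamard $\beta$-KMS state and $\omega^\infty$ is a Hadamard ground state. Moreover $\omega^\beta\to\omega^\infty$ as $\beta\to\infty$.

## 3. Proof

### Step 1. The Cesàro means are pull-backs

Define

$$J_M=\frac1{\sqrt{2M}}\sum_{p=1}^MT^pA:\ \mathcal D(Z)\to\mathcal D(\mathbb R^4).$$

Let $K$ be invariant. Since $RT^nA=-T^{-n}A$, we have $K(Af,T^nAg)=K_n(f,g)+K_{-n}(f,g)$. There are $M-|n|$ pairs $1\le p,q\le M$ with $q-p=n$. Therefore

$$K(J_Mf,J_Mg)=\frac12\sum_{|n|<M}\Big(1-\frac{|n|}M\Big)K(Af,T^nAg)=\sum_{|n|<M}\Big(1-\frac{|n|}M\Big)K_n(f,g).\tag{4}$$

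So if the image series of $\Lambda$ is summable, then

$$\omega(f,g)=\lim_{M\to\infty}\Lambda(J_Mf,J_Mg),\qquad E_Z(f,g)=\lim_{M\to\infty}E(J_Mf,J_Mg).$$

The map $J_M$ commutes with complex conjugation, with $\Box$ and with time translations. Hence $\omega$ satisfies (1), and it inherits the field equation and time invariance whenever $\Lambda$ has them.

Now let $\Lambda$ be $\beta$-KMS with $\beta\le\infty$, and let $\Psi_M$ be its function $\Psi$ for the pair $J_Mf,J_Mg$. By Cauchy–Schwarz and time invariance,

$$|\Psi_M(\sigma)|^2\le\Lambda(J_Mf,J_M\bar f)\,\Lambda(J_M\bar g,J_Mg)\qquad(\sigma\in\mathbb R).$$

The right side converges, so it is bounded in $M$. The same holds on the upper edge of the strip, with $f$ and $g$ exchanged. Thus the boundary values of $\Psi_M$ converge boundedly to the continuous functions $\omega(f,g_\sigma)$ and $\omega(g_\sigma,f)$.

Each $\Psi_M$ is the Poisson integral of its boundary values, so $\Psi_M$ converges boundedly to the Poisson integral $\Psi$ of the limits. This $\Psi$ is holomorphic by Montel's theorem and takes the required boundary values continuously. This proves (a).

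### Step 2. Convergence

Suppress $\underline x,\underline x'$. If $K$ is smooth along the interval of integration, then

$$K_n(x,x')=K(z-z'-2nd)-K(z+z'-2nd)=-z'\int_{-1}^1(\partial_sK)(z+\theta z'-2nd)\,d\theta.\tag{5}$$

*Vacuum and thermal states.* For $\eta>0$ we have $|\eta^{k+1}\coth^{(k)}\eta|\le C_k(1+\eta)$. Hence $|h_\beta^{(k)}(y)|\le C_k'y^{-k}$ for $y\ge1$, uniformly in $\beta\in[\beta_0,\infty]$ for any $\beta_0>0$. By (2), with the same uniformity,

$$|\partial^\alpha\Lambda^\beta|\le C_\alpha\, r^{-1-|\alpha|}\qquad\text{for }r\ge2|\sigma|+2.\tag{6}$$

Fix a compact subset of $Z\times Z$. By (5) and (6), for large $|n|$ the term $\Lambda^\beta_n$ is smooth there and is $O(n^{-2})$ with all derivatives, uniformly in $\beta\ge\beta_0$. So the image series of $\Lambda^\beta$ converges, and we may let $\beta\to\infty$ term by term.

Estimate (6) also gives (H) for the smooth function $\Lambda^\beta-\Lambda^\infty$. Thus (d) follows from (a)–(c).

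*Conditions (L) and (H).* The intervals in (5) have length $2z'<2d$, so they are disjoint for different $n$. Hence

$$\sum_n|W_n(x,x')|\le\int|\partial_sW|\,ds .$$

Under (L), therefore, $\sum W_n$ converges in $\mathcal D'$ by dominated convergence, and so does $\sum\Lambda_n$.

Any derivative of (5) for $K=W$ is a finite sum of terms

$$P(z')\int_{-1}^1\theta^k(\partial^\alpha\partial_sW)(z+\theta z'-2nd)\,d\theta,$$

where $P$ is a polynomial independent of $n$. The absolute values of such a term sum over $n$ to at most $|P(z')|\,z'^{-1}\int|\partial^\alpha\partial_sW|\,ds$. Under (H), the partial sums of $\sum W_n$ are therefore locally bounded with all derivatives. By Arzelà–Ascoli, $\omega-\omega^\infty$ is smooth.

Finally, (L) gives $w'\in L^1$. Then $w$ is bounded, and $i\xi\hat w=\widehat{w'}$ is continuous, bounded and odd. So (L) implies (F).

### Step 3. The wave front set

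Let $\gamma$ range over the isometries $z\mapsto2nd\pm z$. By Step 2, $\omega^\infty$ is locally a smooth function plus a *finite* sum of terms $\pm\Lambda^\infty(x,\gamma x')$, and each omitted term is smooth. The term indexed by $\gamma$ has wave front set

$$\mathcal C_\gamma=\{(x,k;x',-\gamma^*k):\ k\ne0\text{ future-directed and null},\ x-\gamma x'\in\mathbb Rk^\sharp\}.$$

An element of $\mathcal C_\gamma$ determines $\gamma x'$: it is the point at time $t'$ on the line $x+\mathbb Rk^\sharp$. This determines $\gamma$, because the slabs $\gamma Z$ are disjoint. So the sets $\mathcal C_\gamma$ are disjoint, no singularities cancel, and $WF(\omega^\infty)=\bigcup_\gamma\mathcal C_\gamma$.

Folding $\mathbb R^4$ onto $\overline Z$ turns the straight null segments from $x$ to the points $\gamma x'$ into exactly the reflecting null geodesics from $x$ to $x'$. Hence the union is $\mathcal C_Z$. A causal curve that touches a plate cannot have both ends in a causally convex $O\subset Z$. So $\mathcal C_Z=\mathcal C$ over $O\times O$.

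If $\omega-\omega^\infty$ is smooth on $U\times U$, it follows that $WF(\omega)=\mathcal C_Z$ there. By Step 2, this applies with $U=Z$ under (H).

Conversely, suppose $WF(\omega)=\mathcal C_Z$ over $U\times U$. Then every element of $WF(\omega-\omega^\infty)$ there has its first covector future-directed and its second past-directed. By (1), $\omega-\omega^\infty$ is symmetric, so the reverse holds too. Its wave front set is therefore empty. This proves (c).

### Step 4. The Fourier hypothesis

Only the second sentence of (b) remains. We use a standard fact.

**Lemma.** If distributions $B_M\in\mathcal D'(Z\times Z)$ converge on all pairs of products, then they converge in $\mathcal D'(Z\times Z)$.

*Proof.* For supports in fixed compact sets, the Banach–Steinhaus theorem for multilinear forms on Fréchet spaces gives

$$|B_M(a\otimes u,b\otimes v)|\le C\|a\|_{C^k}\|u\|_{C^k}\|b\|_{C^k}\|v\|_{C^k},\tag{7}$$

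with $C$ and $k$ independent of $M$. Expand a test function in a Fourier series on a large box, and multiply by a product cutoff equal to $1$ on its support. This writes it as a series of products with rapidly decreasing coefficients. Now use (7) and dominated convergence. ∎

For $K=\Lambda$ or $\Lambda^\infty$, the function $s\mapsto K(\bar h,\tau_sh)$ is continuous and positive definite. By Bochner's theorem and polarization, for $K=\Lambda$, $\Lambda^\infty$ or $W$ there is a finite measure $m_K$, depending on $f$ and $g$, with

$$\tfrac12K(Af,\tau_sAg)=\int e^{-is\xi}\,dm_K(\xi).$$

By (4), $K(J_Mf,J_Mg)=\int\Phi_M(2d\xi)\,dm_K(\xi)$, where $\Phi_M(\theta)=\sum_{|n|<M}(1-|n|/M)e^{-in\theta}$ is Fejér's kernel. This kernel is nonnegative, has integral $2\pi$ over a period, and tends to $0$ uniformly away from $2\pi\mathbb Z$.

Suppose $m_K$ has a continuous, rapidly decreasing density $m_K(\xi)$ on a neighbourhood of $\{0\}\cup\{|\xi|\ge\pi/d\}$. Reduced modulo $\pi/d$, it is then a finite measure with continuous density near $0$. Hence

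$$\lim_{M\to\infty}K(J_Mf,J_Mg)=\frac\pi d\sum_{j\in\mathbb Z}m_K(\xi_j).\tag{8}$$

Take $f=a\otimes u$ and $g=b\otimes v$. Since $\widehat{Av}=-2i\tilde v$, the convolution theorem gives

$$m_W=\frac1\pi\,\hat w\,\tilde u\,\tilde v=\frac1\pi\,(\xi\hat w)\,\frac{\tilde u}\xi\,\tilde v .$$

Here $\tilde u/\xi$ and $\tilde v$ are Schwartz functions, and $m_W$ is even. So under (F), formula (8) applies with $m_W(0)=0$, and its right side is (3). By the Lemma, the image series of $W$ is summable with sum $W_Z$. This completes the proof of the Theorem. ∎

**Remark.** The closed formula of [1, Proposition 3.13] was not needed, but it follows at once. We have $\Lambda^\infty=\lim_{\epsilon\downarrow0}[4\pi^2(\rho^2+s^2)]^{-1}$, where $\rho^2=|x_\perp-x'_\perp|^2-(t-t'-i\epsilon)^2$. The distant images are locally $O(n^{-2})$, uniformly in $0<\epsilon\le1$, so we may sum before taking the limit. The partial fraction expansion of the cotangent gives

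$$\omega^\infty=\lim_{\epsilon\downarrow0}\big[S(z-z')-S(z+z')\big],\qquad S(s)=\frac1{8\pi d\rho}\,\frac{\sinh(\pi\rho/d)}{\cosh(\pi\rho/d)-\cos(\pi s/d)} .$$

## 4. The literal statements of [1]

This section is not used in the proof above. It shows that the qualifications in the Theorem are unavoidable.

Let (F₀) be (F) without the polynomial bound, and with continuity of $\hat w$ required only on $[\pi/d,\infty)$, one-sidedly at the endpoint. This is the weakest reading of hypotheses (i)–(iv) of [1, Proposition 3.15]. Hypothesis (ii) there is automatic, because $W$ is smooth.

**Proposition.** Under (F₀), $\omega^\infty+W_Z$ is a two-point function on $Z$ whenever it is defined, that is, whenever (3) converges for all products. In particular this holds if each $\hat w$ is polynomially bounded on $[\pi/d,\infty)$.

*Proof.* For $\chi\in\mathcal D(\mathbb R)$, the number $\int\chi\,dm_W$ is the integral of the bounded function $\frac12W(Af,\tau_sAg)$ against a Schwartz function of $s$. Truncating this integral exhibits it as a limit of distributions in $(f,g)$, so it is a distribution. Let $\chi$ shrink to a point mass at $\xi_j$ from the right, and then sum over $j$. Applying the Lemma to each limit shows that $W_Z$ is a distribution. It is symmetric because $W$ is symmetric and even in $s$.

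For positivity we sample the spectral density, as [1] does for the vacuum. Let $f$ be a finite sum of products, and take the measures $m_K$ for the pair $(\bar f,f)$. Then $m_\Lambda$ and $m_{\Lambda^\infty}$ are positive.

The function $\Lambda^\infty(A\bar f,\tau_sAf)$ is $O(s^{-2})$ with all derivatives. So $m_{\Lambda^\infty}$ has a continuous, rapidly decreasing density, and (8) applies to it. Adding (3), with one-sided values at $\xi_{\pm1}$, gives

$$(\omega^\infty+W_Z)(\bar f,f)=\frac\pi d\Big(m_{\Lambda^\infty}(0)+\sum_{j\ne0}m_\Lambda(\xi_j)\Big)\ge0 .$$

Finite sums of products are dense in $\mathcal D(Z)$. ∎

**Counterexamples.** Take $d=\pi$. Fix an even $\psi\in\mathcal D(-\frac12,\frac12)$ with $\psi\ge0$ and $\psi(0)=1$. For $0<c_j\le e^j$ and $\epsilon_j=e^{-j^2}$, put

$$p(\xi)=\sum_{j\ge1}c_j\,\psi\Big(\frac{|\xi|-j}{\epsilon_j}\Big),\qquad Q(y)=\check p(y)=2\sum_{j\ge1}c_j\epsilon_j\,\check\psi(\epsilon_jy)\cos jy ,$$

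where the check denotes the inverse Fourier transform. The function $p$ is nonnegative and even, and all its moments are finite. So $Q$ is smooth, bounded, even and positive definite. Hence

$$W=Q(t-t'+s)+Q(t-t'-s)$$

is a smooth, bounded, symmetric, invariant bisolution of positive type. Thus $\Lambda=\Lambda^\infty+W$ is an invariant Hadamard two-point function.

Moreover $\hat w(\xi)=2p(\xi)\iint\cos(\xi(t-t'))\,a(\underline x)b(\underline x')$ is smooth and vanishes near $0$. So (F₀) holds, and (3) reads

$$W_Z=\frac4\pi\sum_{j\ge1}c_j\cos\big(j(t-t')\big)\sin jz\,\sin jz' .\tag{9}$$

*1. Under (F₀) the series can diverge.* Take $c_j=e^j$. If (9) converged on all products, its terms would satisfy (7) uniformly in $j$. Test the $j$-th term on $f=g=\chi\cos(jt)\sin(jz)$, where $\chi\ge0$ is a fixed nonzero product. The result is at least

$$\frac4\pi\,e^j\Big(\int\chi\cos^2(jt)\sin^2(jz)\Big)^2\sim\frac{e^j}{4\pi}\Big(\int\chi\Big)^2 .$$

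The bound (7) is polynomial in $j$, a contradiction. The step that fails in [1] is the claim that a continuous function defining a tempered distribution is polynomially bounded.

*2. A convergent image series need not be Hadamard.* Take $c_j=j^{-3}$. Then

$$\int|\partial_sW|\,ds\le2\|Q'\|_{L^1}\le C\sum_j jc_j<\infty$$

uniformly in $\underline x,\underline x'$. So even the hypotheses of [1, Lemma 3.16] hold. By the Theorem, the image series converges to a state $\omega$, and $\omega-\omega^\infty$ is the continuous function (9).

At $z=z'=\pi/2$ and $\sigma=t-t'$, this function equals $\frac4\pi\sum_{j\text{ odd}}j^{-3}\cos j\sigma$. By Fatou's lemma,

$$\liminf_{\sigma\to0}\ \sum_{j\text{ odd}}\frac{1-\cos j\sigma}{j^3\sigma^2}\ \ge\ \sum_{j\text{ odd}}\frac1{2j}=\infty ,$$

so it is not $C^2$ at $\sigma=0$. By part (c), $\omega$ is not Hadamard on any globally hyperbolic region containing a point with $z=\pi/2$.

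This contradicts the general forms of [1, Proposition 3.17] and [2, Theorem 3.1]. The step that fails in [1] is the claim that the wave front set of an infinite sum lies in the union of the wave front sets of its terms.

## References

1. C. Dappiaggi, G. Nosari, N. Pinamonti, *The Casimir effect from the point of view of algebraic quantum field theory*, Math. Phys. Anal. Geom. 19 (2016) 12; arXiv:1412.1409.
2. G. Nosari, *Towards quantum field theory on spacetimes with boundaries*, arXiv:1512.07114.
3. L. S. Brown, G. J. Maclay, *Vacuum stress between conducting plates: an image solution*, Phys. Rev. 184 (1969) 1272.
4. Y.-L. Fang, A. Strohmaier, *A mathematical analysis of Casimir interactions I: The scalar field*, arXiv:2104.09763.
5. A. P. Contini, A. Strohmaier, *Hadamard states for spacetimes with timelike boundaries*, arXiv:2609.13358.
6. B. Costeri, C. Dappiaggi, B. A. Juárez-Aubry, *The Hadamard parametrix on globally hyperbolic spacetimes with Robin boundary conditions: Fundamental solutions and Hadamard states*, arXiv:2609.24465.
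7. Y. Katznelson, *An Introduction to Harmonic Analysis*, 3rd ed., Cambridge University Press, 2004.
8. Y. Katznelson, *Une remarque concernant la formule de Poisson*, Studia Math. 29 (1967) 107–108.
9. M. J. Radzikowski, *Micro-local approach to the Hadamard condition in quantum field theory on curved space-time*, Commun. Math. Phys. 179 (1996) 529.
10. I. Khavkine, V. Moretti, *Algebraic QFT in curved spacetime and quasifree Hadamard states: an introduction*, arXiv:1412.5945.
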